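\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{proc}[thm]{Procedure}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\RSym}{\texttt{RSym}}
\newcommand{\RSymVerify}{\texttt{RSymVerify}}
\newcommand{\Test}{\texttt{CircuitTest}}

\title{A short proof of the \RSym\ criterion for hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
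Holt, Linton, Neunh\"offer, Parker, Pfeiffer and Roney-Dougal proved that a
finitely presented quotient of a virtually free group satisfies an explicit
linear isoperimetric inequality whenever their curvature scheme \RSym\
succeeds, and they gave a polynomial-time test that certifies this. We give a
short proof, based on diagrams with as few vertices as possible. It needs one
hypothesis fewer, and yields a smaller bound that is independent of the
lengths of the relators. The test becomes a shortest path computation.
\end{abstract}

\section{Introduction}

One way to prove that a finitely presented group is hyperbolic is to bound the
area of its van Kampen diagrams linearly in their boundary length. Holt,
Linton, Neunh\"offer, Parker, Pfeiffer and Roney-Dougal \cite{HLN} made a
practical algorithm of this. They write the group $G$ as a quotient of the
universal group of a finite pregroup, in the sense of Stallings
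\cite{Stallings}. Diagrams then have red triangles, which come from the
pregroup, and green faces, which come from the remaining relators. A rule
called \RSym\ moves the curvature of a diagram onto its green faces, and is
said to succeed if the green faces away from the boundary always end up with
curvature at most $-\eps<0$.

Their result has three parts: a general isoperimetric estimate for curvature
distribution schemes \cite[Theorem 5.9]{HLN}; the theorem that success of
\RSym\ implies hyperbolicity, with an explicit bound \cite[Theorem 6.13]{HLN};
and a polynomial-time test for success \cite[Theorems 7.20 and 7.22]{HLN}. The
first is a count of faces. The difficulty lies in the second, because \RSym\
applies only to diagrams of a special form, and one must show that enough of
these exist. In \cite{HLN} this is done by repeated surgery on red triangles,
with a separate case analysis for the loops that occur if a generator is
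trivial in $G$.

We simplify the argument in three places. First, we allow edges labelled $1$
and red faces of any length, and after the number of green faces we minimise
the number of \emph{vertices}. A vertex with fewer than two green corners can
then be removed by one relabelling and one contraction. The same proposition
serves for trivial generators, so their case analysis disappears, together
with a hypothesis on common prefixes of relators. Second, Euler's formula shows
that a diagram of the special form with $k$ green faces has at most $2k-2$
triangles. Third, the only boundary faces whose curvature needs any attention
are those with exactly one boundary edge.

The outcome is Theorem~\ref{thm:main}. If \RSym\ succeeds, then a trivial word
of length $n\ge2$ has area at most
\[ 3K+2n-2, \qquad\text{where } K=n+\frac{n-2}{2\eps}. \]
The bound in \cite{HLN} is $(3+r)K+3n$, where $r$ is the greatest length of a
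relator. Apart from van Kampen's lemma and the isoperimetric characterisation
of hyperbolicity, the only result that the proof quotes is Stallings' normal
form theorem.

\medskip

The paper is arranged as follows. Section~\ref{sec:pregroups} contains three
lemmas on pregroups. Section~\ref{sec:diagrams} introduces our more flexible
diagrams, and Section~\ref{sec:taut} shows that minimal ones have the required
form. Section~\ref{sec:schemes} contains the count of faces and the general
estimate, one clause of which needs a small correction
(Remark~\ref{rem:clause}). The main theorem is proved in
Section~\ref{sec:rsym}. Section~\ref{sec:tester} gives a polynomial-time test
that accepts every presentation accepted by the procedure \RSymVerify\ of
\cite{HLN}. We do not revisit the word problem solver or the examples in
\cite{HLN}.

\medskip

We know of no proof of the criterion other than the original one, and we owe
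much to it. Coloured diagrams, \RSym\ and the local estimates in
Section~\ref{sec:tester} are all from \cite{HLN}, as is the idea of examining
a smallest diagram for a trivial generator. Our Lemma~\ref{lem:minimal}(ii),
the proof of (T4) in Proposition~\ref{prop:taut}, and the identity in
Lemma~\ref{lem:euler} are variants of Propositions 4.13, 3.9 and 3.11 there.
Lemma~\ref{lem:centre} is a form of Wolk's observation \cite{Wolk} that a
finite connected graph with no induced path or cycle on four vertices has a
vertex adjacent to all the others. Edges labelled $1$ are familiar from the
work of Ol'shanskii \cite{Olshanskii}, and a full treatment of conjugacy over
pregroups is given by Diekert, Duncan and Myasnikov \cite{DDM}. Related
curvature criteria are due to Lysenok \cite{Lysenok} and to Blufstein, Minian
and Sadofschi Costa \cite{BMS}; the latter is also checked using cycles in a
weighted graph.

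\section{Pregroup presentations}\label{sec:pregroups}

We begin by fixing notation and deriving the facts about pregroups that we
need.

\begin{defn}
A \emph{pregroup} is a set $P$ with an element $1$, an involution
$x\mapsto x^{-1}$ and a partial multiplication, subject to these axioms.
\begin{enumerate}
\item[(P1)] $1x=x1=x$.
\item[(P2)] $xx^{-1}=x^{-1}x=1$.
\item[(P3)] If $xy$ is defined, then $y^{-1}x^{-1}$ is defined and equals
$(xy)^{-1}$.
\item[(P4)] If $xy$ and $yz$ are defined and one of $(xy)z$, $x(yz)$ is
defined, then both are, and they are equal.
\item[(P5)] If $xy$, $yz$ and $zt$ are defined, then so is $(xy)z$ or $(yz)t$.
\end{enumerate}
Its \emph{universal group} $U$ is generated by $P$, with the defined products
as relations. Put $X=P\setminus\{1\}$. A word over $X$ is \emph{reduced} if no
two consecutive letters have a defined product, and \emph{cyclically reduced}
if all its cyclic permutations are reduced.
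\end{defn}

\begin{thm}[{Stallings \cite[\S3.A]{Stallings}}]\label{thm:stallings}
The set $P$ embeds in $U$. If reduced words $x_1\cdots x_n$ and
$y_1\cdots y_m$ are equal in $U$, then $m=n$ and there are
$1=s_0,s_1,\dots,s_n=1$ in $P$ such that, for every $i$,
\begin{equation}\label{eq:interleave}
x_is_i\in P,\qquad s_{i-1}^{-1}x_i\in P,\qquad y_i=s_{i-1}^{-1}x_is_i\in P.
\end{equation}
\end{thm}

We regard $P$ as a subset of $U$. By the theorem, a product is defined in $P$
exactly when its value in $U$ lies in $P$, and a word over $P$ is reduced
exactly when no shorter word over $P$ has the same value. Note also that
$s_i=(x_1\cdots x_i)^{-1}(y_1\cdots y_i)$.

\begin{lemma}\label{lem:centre}
Let $a_1,\dots,a_m\in P$, with $a_i^{-1}a_{i+1}\in P$ for $1\le i<m$. Then
there is an $s\in\{a_1,\dots,a_m\}$ with $s^{-1}a_i\in P$ for all $i$.
\end{lemma}

\begin{proof}
For $a,b\in P$ write $a\sim b$ if $a^{-1}b\in P$; this relation is reflexive
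and symmetric. If $a\sim b\sim c\sim d$, then (P5) applied to
$a^{-1}b,\ b^{-1},\ c,\ c^{-1}d$ gives $a\sim c$ or $b\sim d$. Now let $m>1$,
and by induction let $s$ work for $a_1,\dots,a_{m-1}$. If $s\sim a_m$ we are
done. Otherwise $a_i\sim s\sim a_{m-1}\sim a_m$ gives $a_i\sim a_{m-1}$ for
every $i<m$, and $a_{m-1}$ works.
\end{proof}

\begin{defn}
Let $w=x_1\cdots x_n$ be cyclically reduced. If $n\ge2$, its \emph{cyclic
interleave class} $\cI(w)$ consists of the words $y_1\cdots y_n$ satisfying
\eqref{eq:interleave} for some $s_0,\dots,s_n\in P$ with $s_0=s_n$. If $n=1$,
then $\cI(w)=\{w\}$.
\end{defn}

\begin{lemma}\label{lem:length}
If $ww$ is reduced, then no word over $P$ that is conjugate to $w$ in $U$ is
shorter than $w$. Hence all members of a cyclic interleave class are cyclically
reduced words over $X$.
\end{lemma}

\begin{proof}
Every power of $w$ is reduced, so $w=gug^{-1}$ gives $j|w|\le j|u|+2|g|$ for
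all $j$. Thus $|w|\le|u|$. A member of $\cI(w)$ is conjugate to $w$, so for
$|w|\ge2$ none of its cyclic permutations can be shortened.
\end{proof}

\begin{lemma}\label{lem:rewrite}
Let $w$ be cyclically reduced of length $n\ge2$. Form $w''$ from $w'\in\cI(w)$
by replacing two cyclically consecutive letters $y,z$ by $ys,\ s^{-1}z\in P$,
for some $s\in P$. Then $w''\in\cI(w)$.
\end{lemma}

\begin{proof}
After permuting all three words cyclically, we may assume that $y$ is not the
last letter of $w'$. With $w=x_1\cdots x_n$ and $s_0$ as in the definition, we
then have $w''=w'=s_0^{-1}ws_0$ in $U$, so
\[ x_n\,w\,x_1=(x_ns_0)\,w''\,(s_0^{-1}x_1). \]
Both sides are words of length $n+2$ over $P$. The left one is reduced, so the
right one is too. In the sequence given by Theorem~\ref{thm:stallings}, the
terms with indices $1$ and $n+1$ both equal $s_0$, which shows that
$w''\in\cI(w)$.
\end{proof}

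From now on $P$ is finite. Let $V_P$ be the set of words of length three over
$X$ that are trivial in $U$. A \emph{pregroup presentation}
$\langle X\mid V_P\mid\cR\rangle$ is given by a finite set $\cR$ of nonempty
cyclically reduced words, the \emph{relators}, and defines the group
$G=U/\langle\langle\cR\rangle\rangle$. We fix one, and let $r\ge3$ be an upper
bound for the lengths of its relators. We write $\cI(\cR)$ for the union of the
classes $\cI(R)$ with $R\in\cR$, and a superscript $\pm$ adjoins inverses. A
letter of $X$ is \emph{special} if it is its own inverse or occurs in a word of
$V_P$; these are the $V^\sigma$-letters of \cite{HLN}.

\section{Diagrams over pregroups}\label{sec:diagrams}

In this section we enlarge the class of coloured diagrams, so that the
operations we need can be performed inside it.

\begin{defn}
A \emph{map} is a finite connected plane graph, with loops and multiple edges
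allowed, whose oriented edges have labels in $P$; reversing an edge inverts its
label. Each bounded, or \emph{internal}, face is read clockwise and is either
\emph{red}, with label trivial in $U$, or \emph{green}, with label a cyclic
permutation of a word in $\cI(\cR)^\pm$. The \emph{external} face also counts
as green. The word read round the outside of the map, from any vertex, is said
to \emph{bound} it. The \emph{corners} and \emph{sides} of a face are the
occurrences of vertices and edges on its boundary walk.

A \emph{coloured diagram} is a map with no edge labelled $1$ in which every red
face is a triangle, and so has its label in $V_P$. Its \emph{area} is its number
of internal faces. The \emph{pregroup Dehn function} $\PD(n)$ is the least
$A\ge0$ such that every word over $X$ of length at most $n$ that is trivial in
$G$ bounds a coloured diagram of area at most $A$.
\end{defn}

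By van Kampen's lemma, a word that bounds a map is trivial in $G$. Replacing
each edge of a coloured diagram by a digon $xx^{-1}$ gives an ordinary van
Kampen diagram over a finite presentation of $G$ with generating set $X$. There
are at most $(r\cdot\Area+n)/2$ edges, where $n$ is the boundary length. So if
$\PD$ is linearly bounded then $G$ has a linear isoperimetric inequality, and is
hyperbolic \cite[Theorem III.H.2.9]{BH}.

We shall use two operations on maps.

\smallskip\noindent\emph{Enclosing.}
Let $u$ bound a map, and let $w$ be a nonempty word that is conjugate to $u$ in
$U$. Draw a circle labelled $w$ round the map, and join the two by a path
spelling the conjugator. The new face is red, so $w$ bounds a map with the same
internal green faces. If $w$ is one letter and $w=u$ in $U$, then a loop
suffices, and no vertex is added. By enclosing a bouquet of conjugates of
relators and their inverses, we see that every nonempty word that is trivial in
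$G$ bounds a map.

\smallskip\noindent\emph{Cleaning.}
Suppose that the boundary word is over $X$, so that an edge labelled $1$ has red
on both sides. We may contract such an edge if it is not a loop, and erase it
with everything inside it if it is a loop. We may also delete one of the two
edges of a red digon. Repeating these steps gives a map with the same boundary
word, with no edge labelled $1$ and no red digon. No vertex or face is created,
and no face is lengthened. There is no red monogon either, since $P$ embeds in
$U$.

\smallskip
Let $w$ be a word over $X$ of length $n\ge1$. By repeatedly multiplying two
cyclically consecutive letters whose product lies in $P$, we reach either the
one-letter word $1$, or a cyclically reduced word $w_0$ of some length
$n_0\ge1$.

\begin{lemma}\label{lem:collar}
In the first case $w$ bounds a coloured diagram of area at most $n$, with no
internal green faces. In the second, suppose that $w'\in\cI(w_0)$ bounds a
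coloured diagram with $k$ internal green faces and $t$ red triangles. Then $w$
bounds one with at most $k$ internal green faces and at most $t+n+n_0$ red
triangles, or at most $t+n-n_0$ if $w'=w_0$.
\end{lemma}

\begin{proof}
If $w'\ne w_0$, draw a circle labelled $w_0$ round the diagram, and join it to
the boundary by edges labelled with the $s_i$ of \eqref{eq:interleave}. Each of
the $n_0$ quadrilaterals is cut into two red triangles by a diagonal labelled
$x_is_i$. Next undo each multiplication by attaching one red triangle along the
boundary; in the first case, start from a red monogon labelled $1$. Finally,
clean the map.
\end{proof}

\begin{defn}
Let $W$ be a set of nonempty words over $X$, at least one of which is trivial
in $G$. Among the maps bounded by a word of $W$, consider those with fewest
green faces. Those of them with fewest vertices are called \emph{minimal} for
$W$.
\end{defn}

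\begin{lemma}\label{lem:minimal}
\begin{enumerate}
\item[(i)] In a minimal map, an edge labelled $1$ is a loop, with no vertex or
green face inside it.
\item[(ii)] In a minimal map with no edge labelled $1$, no proper nonempty
cyclic subword of the label of a red face is trivial in $U$.
\item[(iii)] Some minimal map is a coloured diagram.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise contracting or erasing the edge contradicts minimality.

(ii) If there is such a subword, cut it off by a diagonal labelled $1$. The map
is still minimal, so (i) applies to the diagonal. One of the two new faces is
inside it, and hence so are some old edges. These are all loops, and an
innermost one bounds a red monogon labelled by a letter of $X$. This is
impossible.

(iii) Clean a minimal map. A red face of length at least $4$ has consecutive
letters $x,y$ with $xy\in P$, because its label is trivial, and $xy\neq1$ by
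(ii). Cut off a triangle by a diagonal labelled $xy$, and repeat.
\end{proof}

\section{Taut diagrams}\label{sec:taut}

We now define the diagrams to which \RSym\ will be applied, and show that there
are enough of them. Take some distinct red triangles, and some edges that join
them into a tree in the dual graph. Deleting these edges merges the triangles
into one red face, which we call a \emph{red polygon}.

\begin{defn}\label{def:taut}
A coloured diagram is \emph{taut} if the following hold.
\begin{enumerate}
\item[(T1)] The boundary word is nonempty and cyclically reduced.
\item[(T2)] A side of a red triangle is not a loop, unless it is the whole
boundary.
\item[(T3)] No proper nonempty cyclic subword of the label of a red polygon is
trivial in $U$.
\item[(T4)] If the two sides of an edge lie on internal green faces, possibly
the same one, and the labels read from these sides are $xu$ and $x^{-1}u'$, then
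$uu'\ne1$ in $U$.
\item[(T5)] Every vertex has at least two green corners.
\end{enumerate}
\end{defn}

\begin{remark}\label{rem:D}
Every taut diagram belongs to the class $\cD$ of \cite[Definition 6.1]{HLN}.
That class is defined by (T1), (T5), a weaker form of (T4), the absence of
adjacent mirror-image triangles, and (T3) for sets of triangles whose union has
a disc as its interior. Two mirror-image triangles would form a polygon
violating (T3). A disc of triangles has no interior vertex by (T5), so its dual
graph is a tree and it is a red polygon.
\end{remark}

\begin{prop}\label{prop:taut}
Suppose that either
\begin{enumerate}
\item[(a)] $W=X$, and some letter is trivial in $G$; or
\item[(b)] $W=\cI(w)$ for a nonempty cyclically reduced word $w$ that is trivial
in $G$, and no special letter is trivial in $G$.
\end{enumerate}
Then some word of $W$ bounds a taut diagram.
\end{prop}

\begin{proof}
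Among the minimal maps for $W$ that are coloured diagrams, let $\Gamma$ have
fewest edges. It satisfies (T1) by Lemma~\ref{lem:length}, and (T3) by
Lemma~\ref{lem:minimal}(ii), since merging triangles preserves minimality.

\smallskip
(T2) In case (b) the label of a loop is trivial in $G$, so it is not special.
In case (a) a loop, together with what is inside it, is again a minimal
coloured diagram, so it is all of $\Gamma$. Thus the boundary is the only loop.

\smallskip
(T4) Suppose that $uu'=1$. If the faces are distinct, delete the edge and colour
the merged face red. This contradicts minimality.

If they are the same face $f$, then the edge is a bridge, and $f$ has label
$xpx^{-1}q$ with $p,q$ nonempty. By symmetry we may assume that $f$ surrounds
the part of $\Gamma$ with boundary walk $p$. This part is a map with fewer green
faces than $\Gamma$. Now $u=px^{-1}q$ and $u'=qxp$, so the reduced words
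$px^{-1}q$ and $p^{-1}x^{-1}q^{-1}$ are equal in $U$. Comparing their prefixes
of length $|p|$ in Theorem~\ref{thm:stallings} gives $p^2\in P$. Let $z$ be a
shortest word conjugate to $p$; it is nonempty and cyclically reduced. If $zz$
were reduced, then Lemma~\ref{lem:length} applied to $zz$ would contradict
$p^2\in P$. So $z$ is one letter with $z^2\in P$, and is therefore special. By
enclosing, $z$ bounds a map with fewer green faces than $\Gamma$. This is
impossible in both cases.

\smallskip
(T5) Suppose that $v$ has at most one green corner. It does not have degree $1$,
because no label of a face contains $xx^{-1}$. So every edge at $v$ is a side
of a red triangle.

Assume first that there is no loop at $v$. Let $a_1,\dots,a_m$ be the labels of
the edges leaving $v$, in cyclic order, with the green corner, if any, between
the last and the first. The red triangles show that $a_i^{-1}a_{i+1}\in P$ for
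$i<m$. Take $s$ from Lemma~\ref{lem:centre}, and \emph{replace each $a_i$ by
$s^{-1}a_i$}. At each corner at $v$, the two letters $y,z$ become $ys,\ s^{-1}z$.
So red faces keep trivial labels, and by Lemma~\ref{lem:rewrite} the label of
the green face at $v$, internal or external, stays in its interleave class. We
have obtained another minimal map. One of its edges at $v$ is labelled $1$ and
is not a loop, contrary to Lemma~\ref{lem:minimal}(i).

If there is a loop at $v$, then by the proof of (T2) we are in case (a), and it
is the boundary. Delete it, merging its triangle into the external face. Now $v$
has no loop and one green corner, so we can relabel as before. The new boundary
word $yz$ is conjugate to a letter of $X$. Hence $yz$ or $zy$ lies in $X$, by
Lemma~\ref{lem:length}. Enclosing the map in a loop with that label gives a
minimal map, and the same contradiction.
\end{proof}

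\section{Curvature distribution schemes}\label{sec:schemes}

This section contains the count that converts negative curvature into a bound
on area. Fix $\eps>0$ and an integer $d\ge1$, and put
\[ N=1+(r-1)+\dots+(r-1)^{d-1}=\frac{(r-1)^d-1}{r-2}. \]
An internal green face is \emph{deep} if its distance from the external face in
the dual graph exceeds $d$, and \emph{shallow} otherwise. For a coloured
diagram, $n$ denotes the boundary length, $k$ the number of internal green
faces, and $t$ the number of red triangles.

\begin{lemma}\label{lem:count}
Let $\rho$ be a real function on the internal green faces of a coloured diagram,
with sum at least $1$. Suppose that $\rho\le-\eps$ on deep faces, and that the
sum of $\rho$ over the shallow faces is at most $M$. Then $M\ge1$, there are at
most $Nn$ shallow faces, and $k\le Nn+(M-1)/\eps$.
\end{lemma}

\begin{proof}
At most $n(r-1)^{i-1}$ faces are at distance $i\ge1$ from the external face. If
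$k'$ faces are deep, then $1\le M-\eps k'$.
\end{proof}

The general estimate of \cite{HLN} follows at once. It is not needed later.

\begin{thm}\label{thm:general}
Let $\lambda,\mu,m\ge0$, and let $\cK$ be a set of coloured diagrams. Suppose
that each $\Gamma\in\cK$ satisfies $\Area(\Gamma)\le\lambda k+\mu n$, and has a
real function with sum $1$ on its vertices, edges and internal faces that is at
most $0$ on vertices, edges and red faces, at most $-\eps$ on deep faces and, if
$\Area(\Gamma)>1$, at most $m$ on shallow faces. Then each $\Gamma\in\cK$ has
area at most
\[ F(n)=\max\Bigl\{1,\ \lambda\Bigl(Nn+\frac{mNn-1}{\eps}\Bigr)+\mu n\Bigr\}. \]
Suppose also that, for every nonempty cyclically reduced $w$ that is trivial in
$G$, some word of $\cI(w)$ bounds a member of $\cK$. Then $\PD(n)\le F(n)+2n$,
so $G$ is hyperbolic, and each such $w$ with $\cI(w)=\{w\}$ bounds a diagram of
area at most $F(|w|)$.
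\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:count} with $M=mNn$, and then Lemma~\ref{lem:collar}.
\end{proof}

\section{The \RSym\ scheme}\label{sec:rsym}

We now describe \RSym, in a form that treats vertices and red regions alike, and
prove the main theorem.

\begin{defn}\label{def:rsym}
Let $\Gamma$ be a taut diagram. A \emph{blob} is a maximal set of red triangles
that is connected in the dual graph. A \emph{junction} is a vertex or a blob.
The \emph{contacts} of a vertex are its green corners, and those of a blob are
the sides of green faces that lie against it. A contact is internal or external
according to its green face. The \emph{mass} of a vertex with $\delta$ green
corners is $\delta-2$, and that of a blob is its number of triangles.

A junction of mass $q$ with $\ell$ contacts, of which $j$ are external, puts a
\emph{charge} of
\[ \frac{q}{2(\ell-j)} \]
on each of its internal contacts. The \emph{curvature} $\kappa(f)$ of an
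internal green face $f$ is $1$ minus the total charge on its corners and sides.
We say that \RSym\ \emph{succeeds at level $d$ with constant $\eps$} if
$\kappa(f)\le-\eps$ for every deep face $f$ of every taut diagram.
\end{defn}

This $\kappa(f)$ is the number computed by \cite[Algorithm 6.3]{HLN}. Success is
defined there by the same inequality on all of $\cD$, which implies success in
our sense by Remark~\ref{rem:D}.

Masses are non-negative by (T5). Every junction has $\ell\le q+2$, since $q$
triangles need at least $q-1$ edges to connect them. Consequently
\begin{equation}\label{eq:quarter}
\text{if $q\ge1$ and $j\ge1$, then each charge is at least }
\frac{q}{2(q+1)}\ge\frac14 .
\end{equation}

\begin{lemma}\label{lem:euler}
The masses in a taut diagram sum to $2k-2$. Hence its area is at most $3k-2$,
and $\sum_f\kappa(f)\ge1$.
\end{lemma}

\begin{proof}
Let there be $V$ vertices and $E$ edges, and let $\delta(v)$ be the number of
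green corners at $v$. Counting corners gives $2E=3t+\sum_v\delta(v)$.
Substituting into $V-E+k+t=1$ gives $t+\sum_v(\delta(v)-2)=2k-2$. So
$t\le2k-2$, and the total charge is at most $k-1$.
\end{proof}

\begin{lemma}\label{lem:boundary}
In a taut diagram, let $f$ be an internal green face of length at least $3$ with
$b\ge1$ boundary edges. Then $\kappa(f)\le b/2$.
\end{lemma}

\begin{proof}
As $\kappa(f)\le1$, we may assume that $f$ has just one boundary edge $e$. Take
a corner $c$ of $f$ at an end $v$ of $e$, and let $e'$ be the other side of $f$
at $c$. If $v$ has at least three green corners, then $c$ is charged at least
$1/4$, by \eqref{eq:quarter}. Otherwise the only green corners at $v$ are $c$
and the external corner across $e$. Since $e'$ is not a boundary edge, there are
other corners at $v$. They form a run of red corners from $e'$ to a boundary
edge, so the blob against $e'$ has an external contact, and $e'$ is charged at
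least $1/4$. As $f$ has length at least $3$, the two ends of $e$ give different
corners $c$ and different sides $e'$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\langle X\mid V_P\mid\cR\rangle$ be a finite pregroup presentation of $G$
whose relators have lengths between $3$ and $r$. Suppose that \RSym\ succeeds at
level $d$ with constant $\eps$, and that one of the following holds.
\begin{enumerate}
\item[(i)] $d=1$. In this case put $K(n)=n+(n-2)/(2\eps)$ for $n\ge2$.
\item[(ii)] No special letter is trivial in $G$. In this case put
$K(n)=Nn+(Nn-1)/\eps$ for $n\ge1$.
\end{enumerate}
Then $G$ is hyperbolic, and
\[ \PD(n)\le
\begin{cases}
3K(n)+2n-2 & \text{always,}\\
3K(n)-2 & \text{if $\cI(w)=\{w\}$ for all cyclically reduced $w$,}\\
K(n) & \text{if $V_P$ is empty.}
\end{cases} \]
In case (i) no letter of $X$ is trivial in $G$, so $\PD(1)=0$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:count} to $\kappa$ on a taut diagram, as
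Lemma~\ref{lem:euler} permits. In case (i) we can take $M=n/2$ by
Lemma~\ref{lem:boundary}, and in case (ii) we can take $M=Nn$. In both cases
$k\le K(n)$, so the area is at most $3K(n)-2$.

In case (i) we also obtain $n/2\ge1$. So no letter bounds a taut diagram, and by
Proposition~\ref{prop:taut}(a) no letter is trivial in $G$.

Thus in both cases Proposition~\ref{prop:taut}(b) applies to every nonempty
cyclically reduced word that is trivial in $G$. The three bounds now follow from
Lemma~\ref{lem:collar}, because $K(n)\ge n$ and $K(n)-K(n_0)\ge n-n_0$, and
because there are no red triangles when $V_P$ is empty.
\end{proof}

In this notation, the bounds in parts (i) and (iv) of \cite[Theorem 6.13]{HLN}
are $(3+r)K(n)+3n$, the bound in part (iii) is $(3+r)K(n)+n$, and that in part
(ii) is $K(n)$. So Theorem~\ref{thm:main} implies all four.

\begin{remark}\label{rem:clause}
When all interleave classes are trivial, \cite[Theorem 5.9]{HLN} asserts that
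$\PD(n)\le F(n)$, whereas Theorem~\ref{thm:general} gives this bound only for
cyclically reduced words. The restriction is necessary. Let
$U=\langle y\mid y^3\rangle*\langle a\rangle$, $X=\{y^{\pm1},a^{\pm1}\}$ and
$\cR=\{a^{100}\}$, and let $\cK$ consist of the taut diagrams. By (T4) every
edge of an internal green face is a boundary edge, so
$\Area\le3k\le3n/100$. Putting all the curvature on one green face, we satisfy
the hypotheses with $d=m=1$, $\lambda=0$ and $\mu=3/100$. But $y^{3i}$ needs $i$
triangles.
\end{remark}

\section{A polynomial-time \RSym\ tester}\label{sec:tester}

In this section we bound each charge from below using local data, and show that
success at level $1$ is certified by the absence of light circuits in a finite
directed graph. The local bounds are essentially those of
\cite[\S\S7.3--7.4]{HLN}. We minimise over all circuits directly, so the
division into steps and the pruned search used there are not needed, and one
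procedure covers presentations with and without interleaving.

\subsection{Local bounds}

For $R=x_1\cdots x_n\in\cR^\pm$, let $\Lambda_R$ be the directed graph with a
vertex $(i,s)$ for each $i\in\mathbb{Z}/n$ and $s\in P$ such that
$x_is,\ s^{-1}x_{i+1}\in P$. It has an edge from $(i-1,s)$ to $(i,s')$, labelled
$s^{-1}x_is'$, whenever this element lies in $P$. We assume that $n\ge3$. The
closed walks of length $n$ then spell the cyclic permutations of the words of
$\cI(R)$. Those that start at a vertex $p$ all have the same value in $U$, which
we call $h(p)$. Let $\Lambda$ be the disjoint union of the $\Lambda_R$. If we
are given that $\cI(\cR)=\cR$, we keep only the vertices $(i,1)$, so that each
$\Lambda_R$ is a cycle.

In a taut diagram, choose a closed walk in $\Lambda$ for each internal green
face. Every internal green corner then has a vertex of $\Lambda$. By (T4),
\begin{equation}\label{eq:nocancel}
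h(p)h(p')\ne1
\end{equation}
whenever $p,p'$ belong to two such corners that are adjacent round a vertex.

We treat a maximal run of red corners at a vertex as a single red corner. The
\emph{type} of a corner is $(a,b,C)$, where $a$ is its incoming letter, $b$ its
outgoing letter, and $C\in\{\sfG,\sfR\}$ its colour.

\begin{defn}
The \emph{type graph} $\cG$ has a vertex $(a,b,\sfG)$ whenever $ab$ labels a
walk in $\Lambda$, and a vertex $(a,b,\sfR)$ whenever $a,b\in X$, $ab\neq1$, and
$as,\ s^{-1}b\in P$ for some $s\in P$. There is an arrow
$(a,b,C)\to(b^{-1},c,C')$ if exactly one of $C,C'$ is red, or if both are green
and there are walks labelled $ab$ and $b^{-1}c$ whose middle vertices satisfy
\eqref{eq:nocancel}.
\end{defn}

The type $(a,b,\sfR)$ of a red corner is a vertex of $\cG$. Indeed,
Lemma~\ref{lem:centre} provides $s$. The triangles of the run are distinct: by
(T2), a repeated one would have the whole boundary as a side, and then the run
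would contain all the internal corners at its vertex, contrary to (T5). So they
form a red polygon, and $ab\neq1$ by (T3). It follows that consecutive internal
corners round a vertex give a walk in $\cG$.

Let $\tau_1\to\tau_2\to\tau_3$ be a walk in $\cG$ with $\tau_2$ green. Let $g$
be the number of green terms in it, and let $D\le\infty$ be the least number of
green terms in a closed walk of length at least $3$ that begins with it. Put
\[ \alpha(\tau_1,\tau_2,\tau_3)=\frac12-\frac1{\min(D,2g)} . \]
Let $\xi(w)$ be the number of letters of a word $w$ that label no edge of
$\Lambda$. For $a,b,c\in X$ with $\xi(b)=0$, let $\beta(a,b,c)$ be the least of
the numbers
\[ \frac{5}{2(7-\xi(ac))}\qquad\text{and}\qquad\frac{|w|-2}{2(|w|-\xi(w))}, \]
where $w$ runs over the words of length at most $6$ that begin with $abc$, are
trivial in $U$, and have no proper nonempty trivial cyclic subword.

\begin{lemma}\label{lem:local}
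Let $f$ be an internal green face of a taut diagram, with no boundary edge.
\begin{enumerate}
\item[(i)] Let a corner of $f$ at a vertex of degree at least $3$ have type
$\tau_2$, and lie between corners of types $\tau_1$ and $\tau_3$. Then its
charge is at least $\alpha(\tau_1,\tau_2,\tau_3)$.
\item[(ii)] Let a side of $f$ lie against a blob whose boundary reads $abc$
there, with $b$ on the common edge. Then its charge is at least $\beta(a,b,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The three corners are internal, and they are distinct by (T5). At an
interior vertex with $\delta$ green corners we have $\delta\ge D$, and the
charge is $1/2-1/\delta$. At a boundary vertex with $m\ge g$ internal green
corners the mass is at least $m-1$, so the charge is at least $1/2-1/(2m)$.

(ii) Let the blob have $q$ triangles and $\ell$ contacts. If its dual graph is
not a tree, then $\ell\le q$ and the charge is at least $1/2\ge\beta(a,b,c)$.
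Otherwise it is a red polygon with $\ell=q+2$, whose label $w$ begins with $abc$
and satisfies (T3). At least $\xi(w)$ contacts are external, so the charge is at
least $(\ell-2)/(2(\ell-\xi(w)))$. For $\ell\le6$ this is one of the numbers
defining $\beta$. For $\ell\ge7$ it is at least the first of them, because
$\xi(ac)\le\min(2,\xi(w))$.
\end{proof}

\subsection{The procedure}

Fix $R\in\cR$. A \emph{place} is a pair $(p,\tau)$, where $p$ is a vertex of
$\Lambda_R$ and $\tau=(b^{-1},c,C)$ is a vertex of $\cG$ such that $b$ labels an
edge leaving $p$. It records a corner of a face labelled by $R$, together with
the next corner round the same vertex.

There is an \emph{arc} from this place to the place $(p_1,\tau_3)$ for each
choice of a walk from $p$ to $p_1$, with label $u$ of length between $1$ and
$|R|$, and a walk
\[ \tau_1=(y,z^{-1},C)\ \to\ \tau_2\ \to\ \tau_3 \]
in $\cG$, such that $u$ begins with $b$ and ends with $z$, the type $\tau_2$ is
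green, and either
\begin{itemize}
\item $C=\sfR$ and $|u|=1$; or
\item $C=\sfG$ and $yu^{-1}c$ labels a walk in $\Lambda$ whose penultimate
vertex $p'$ satisfies \eqref{eq:nocancel}.
\end{itemize}
The arc has colour $C$ and \emph{length} $|u|$. Its \emph{weight} is
$\alpha(\tau_1,\tau_2,\tau_3)$, plus $\beta(y,b^{-1},c)$ if it is red. A
\emph{circuit} for $R$ is a closed sequence of arcs of total length $|R|$.

\begin{proc}\label{proc:test}
\Test$(\eps)$: for each $R\in\cR$, compute the least total weight of a circuit
for $R$. Return \texttt{fail} if one of these is less than $1+\eps$, and
\texttt{true} otherwise.
\end{proc}

As in \cite{HLN}, we charge unit time for a product in $P$.

\begin{thm}\label{thm:test}
Suppose that all relators have length at least $3$. If \Test$(\eps)$ returns
\texttt{true}, then \RSym\ succeeds at level $1$ with constant $\eps$, so $G$ is
hyperbolic and satisfies the bounds of Theorem~\ref{thm:main}(i). The running
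time is polynomial in $|X|$, $|\cR|$ and $r$. When $\cI(\cR)=\cR$ it is
$O(|X|^5+r^3|X|^3|\cR|^2)$.
\end{thm}

\begin{proof}
Let $f$ be an internal green face of a taut diagram, with no boundary edge.
After reflecting the diagram if necessary, the walk chosen for $f$ lies in
$\Lambda_R$ for some $R\in\cR$. Mark the corners of $f$ at vertices of degree at
least $3$. There is at least one, since the diagram is not a cycle, and each
gives a place. Between two consecutive marked corners all vertices have degree
$2$, and hence two green corners. So this part of $\partial f$ either lies
against one internal green face, or is one edge against a blob. In both cases it
gives an arc. By Lemma~\ref{lem:local}, the resulting circuit has weight at most
$1-\kappa(f)$. Hence $\kappa(f)\le-\eps$.

The graph $\Lambda$ has at most $2r|\cR||P|$ vertices, and each instance of
\eqref{eq:nocancel} is decided in time $O(r)$ by reducing a word. The graph
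$\cG$ has $O(|X|^2)$ vertices and $O(|X|^3)$ arrows, so breadth-first searches
with weights $0$ and $1$ find all values of $D$ in time $O(|X|^5)$. A trivial
word is determined by all but its last letter, so $\beta$ can also be tabulated
in time $O(|X|^5)$. To find the green arcs, advance $p$ forwards and $p'$
backwards along edges with inverse labels, at most $r$ times, remembering only
the current pair of vertices and the first and last letters. Keep only the
lightest arc between each ordered pair of places. A lightest circuit through a
given place is then found by dynamic programming over the length travelled. All
of this takes polynomial time.

When $\cI(\cR)=\cR$, the graph $\Lambda$ consists of cycles with $O(r|\cR|)$
vertices in all. A green arc is determined by $p$, $p'$, $|u|$ and $\tau_3$, so
the green arcs are listed in time $O(r^3|X||\cR|^2)$. The red arcs are listed in
time $O(r|X|^3|\cR|)$. Each relator has $O(r|X|)$ places, so the dynamic
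programming takes time $O(r^3|X|^3|\cR|)$.
\end{proof}

The bound for \RSymVerify, which assumes that $\cI(\cR)=\cR$, is
$O(|X|^5+r^3|X|^4|\cR|^2)$. We finish by checking that nothing is lost by using
\Test\ in its place.

\begin{prop}
On any valid input for which \RSymVerify\ returns \texttt{true}, so does \Test.
\end{prop}

\begin{proof}
We compare the definitions. \RSymVerify\ uses the same places and type graph,
except that it recognises cancellation only letter by letter, which can only
admit more configurations. The values listed in \cite[Algorithm 7.7]{HLN} are
those of $-\alpha$ for $g=3,2,1$, and \cite[Algorithm 7.12]{HLN} returns a number
that is at least $-\beta$. A step of \RSymVerify\ is a green arc together with a
following red arc, or else a single arc. So a circuit of weight less than
$1+\eps$ splits into steps, whose lengths $l_i$ and estimated curvatures $\chi_i$
satisfy
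\[ \sum_i\bigl(\chi_i+(1+\eps)\,l_i/|R|\bigr)>0 . \]
If we start the sum just after its least partial sum, then all partial sums are
non-negative. This is the kind of sequence for which
\cite[Procedure 7.18]{HLN} searches, and it causes \RSymVerify\ to return
\texttt{fail}.
\end{proof}

We make no corresponding claim for \texttt{RSymIntVerify}, the separate
procedure that \cite{HLN} uses when $\cI(\cR)\ne\cR$.

\end{document}
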